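\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\title{The Torelli problem for logarithmic bundles of any number of hypersurfaces on a projective variety}
\author{Claude}
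\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq 2$. By an \emph{arrangement} on $X$ we mean a family $\D$ of $\ell\geq1$ distinct smooth irreducible hypersurfaces with normal crossings. The $1$-forms with logarithmic poles along $\D$, in the sense of Deligne \cite{De}, make up a vector bundle of rank $n$, the \emph{logarithmic bundle} of $\D$. The \emph{Torelli problem} asks whether the correspondence
\begin{equation}\label{eq:torelli}
\D\longmapsto\Omega^1_X(\log\D)
\end{equation}
is injective.

For hyperplanes in $\PP^n$ the answer is due to Dolgachev and Kapranov in 1993 \cite{DK} and to Vall\`es in 2000 \cite{V}, who recovered the arrangement from the \emph{unstable hyperplanes} of the bundle. Faenzi, Matei and Vall\`es \cite{FMV} later removed the assumption of normal crossings. Ueda and Yoshinaga \cite{UY} proved that one smooth hypersurface of $\PP^n$ is determined by its bundle exactly when it is not of Sebastiani--Thom type. Angelini \cite[theorems 5.4 and 6.4]{An1} showed that $\ell\geq\binom{n+d}{d}+3$ hypersurfaces of degree $d\geq2$ in $\PP^n$, in sufficiently general position, are the only smooth unstable hypersurfaces of that degree, so that \eqref{eq:torelli} is generically injective. In \cite{An2} she treated several degrees, with the same bound in each degree, and $\ell\geq4$ plane conics. Ballico, Huh and Malaspina \cite{BHM} carried her argument over to an arbitrary $X$, where it again needs a number of components of the order of $d^n$. They also obtained generic injectivity for one hypersurface of multidegree at least $(3,\dots,3)$ in a product of projective spaces.

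In this paper both the variety and the number of components are arbitrary. Suppose that $X\subset\PP^N$ is linearly normal and is cut out by forms of degree $e\geq2$. We prove three results.
\begin{itemize}
\item[$1)$] \emph{If $X$ is not isomorphic to $\PP^n$, then \eqref{eq:torelli} is injective on the set of all arrangements whose components have degree greater than $e$} (theorem \ref{T:main}). There is no condition on $\ell$, no assumption of generality and no exception. The same holds for sufficiently ample components in arbitrary divisor classes. On $\PP^n$, with all degrees at least $3$, only components of Sebastiani--Thom type can fail to be recovered. The bound on the degrees is sharp for all $n$ and $e$ (example \ref{E:sharp}).
\item[$2)$] \emph{On every $X$, the map \eqref{eq:torelli} is generically injective for all $\ell\geq1$ and all degrees $d_1,\dots,d_\ell\geq3$} (theorem \ref{T:generic}). Here $3$ cannot be replaced by $2$.
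\item[$3)$] \emph{On every $X$, a general arrangement of $\ell\geq4$ hypersurfaces of degree $d\geq2$ is the set of all unstable hypersurfaces of degree $d$} (theorem \ref{T:unstable}). Thus, for general arrangements, the bound $\binom{n+d}{d}+3$ of \cite{An1} becomes $4$.
\end{itemize}

Section 2 presents the logarithmic bundle by means of Atiyah bundles. Section 3 estimates the order of contact of a smooth hypersurface with the orbits of a one-parameter group. In sections 4 and 5 we describe two situations which force $X$ to be a projective space. In section 6 we show that an isomorphism between the bundles of two different arrangements leads to one of them, and we deduce $1)$ and $2)$. Section 7 contains the proof of $3)$.

\section{Preliminaries}

\subsection{Admissible hypersurfaces}

Throughout, $X\subset\PP^N=\PP(V)$ is smooth, connected, of dimension $n\geq2$, and $V^\vee=H^0(\OO_X(1))$. We use freely the Kodaira vanishing theorem: $H^i(M^{-1})=0$ for $M$ ample and $i<n$.

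\begin{definition}
A \emph{hypersurface of degree $d$} is a member of $|\OO_X(d)|$. A line bundle $L$ is \emph{admissible} if $L(-3)$ is ample or trivial. A hypersurface $Y$ is admissible if $\OO_X(Y)$ is.
\end{definition}

In particular, hypersurfaces of degree $d\geq3$ are admissible. We call a section of a line bundle smooth if its divisor is smooth.

\begin{definition}
A form on $\PP^n$, or its divisor, is of \emph{Sebastiani--Thom type} if in suitable coordinates it equals $f'(x_0,\dots,x_k)+f''(x_{k+1},\dots,x_n)$ with $0\leq k<n$.
\end{definition}

\subsection{Logarithmic bundles and Atiyah bundles}

The \emph{Atiyah bundle} $\A_L$ of a line bundle $L$ is the sheaf of differential operators $L\to L$ of order at most one \cite{At}. It is an extension
\begin{equation}\label{eq:atiyah}
0\longrightarrow\OO_X\xrightarrow{\ \one\ }\A_L\longrightarrow T_X\longrightarrow0
\end{equation}
whose class is a non-zero multiple of $c_1(L)\in H^1(\Omega^1_X)$; here $\one$ is the identity operator. A section $f$ of $L$ defines $df:\A_L\to L$, $u\mapsto uf$. We have $df(\one)=f$, and the zeros of $df$ are the singular points of $\{f=0\}$.

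For $d\geq1$ the bundle $\A_{\OO(d)}$ is identified with the bundle $\A$ of vector fields on the affine cone over $X$ that are invariant under homotheties. The Euler field corresponds to $d\cdot\one$. If $\mathcal N$ is the normal bundle of $X$ in $\PP^N$, then
\begin{equation}\label{eq:normal}
0\longrightarrow\A\longrightarrow V\otimes\OO_X(1)\longrightarrow\mathcal N\longrightarrow0 .
\end{equation}

Let $\D=\{D_1,\dots,D_\ell\}$ be an arrangement with equations $f_i\in H^0(L_i)$, and put $\T_\D=\Omega^1_X(\log\D)^\vee$. Let $\A_\D$ be the fibre product of the $\A_{L_i}$ over $T_X$. It is an extension of $T_X$ by a trivial bundle with basis $\one_1,\dots,\one_\ell$, and there is an exact sequence
\begin{equation}\label{eq:res}
0\longrightarrow\T_\D\longrightarrow\A_\D\xrightarrow{(df_i)}\bigoplus_{i=1}^\ell L_i\longrightarrow0 .
\end{equation}
Indeed, near a point lying exactly on $D_1,\dots,D_r$ we can choose coordinates and trivializations with $f_i=z_i$ for $i\leq r$ and $f_i=1$ for $i>r$. Then $\A_\D$ has the frame $\partial_1,\dots,\partial_n,\one_1,\dots,\one_\ell$, the last map is onto, and its kernel has the frame
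\begin{equation}\label{eq:frame}
\one_1-z_1\partial_1,\ \dots,\ \one_r-z_r\partial_r,\ \partial_{r+1},\ \dots,\ \partial_n .
\end{equation}
We also see that $\epsilon_i=\one_i|_{D_i}$ is a nowhere vanishing section of $\T_\D|_{D_i}$. Up to sign, pairing with $\epsilon_i$ is the residue along $D_i$.

If $L_i=\OO_X(d_i)$ for all $i$, then $\A_\D\cong\A\oplus\OO_X^{\ell-1}$. So on $\PP^n$ the sequence \eqref{eq:res} is Ancona's resolution \cite[theorem 4.2]{An1}.

\begin{remark}\label{r:weights}
If $L$ is ample, $H^0(\A_L)$ is the Lie algebra of the linear algebraic group $\Aut(X,L)$. For $\zeta\in H^0(\A_L)$, the Zariski closure of $\exp(\CC\zeta)$ is the product of a torus $T$ and a unipotent group. Along each component $F$ of the fixed locus $X^T$, the torus acts on $L$ by a character $\chi_F$. The zeros of the vector field underlying $\zeta$ lie in $X^T$, and by Borel's fixed point theorem each $F$ contains some of them. At these points $\zeta=c_F\one$, where $c_F$ is, up to sign, the value of $d\chi_F$ on the semisimple part of $\zeta$. By density, $c_F$ determines $\chi_F$.

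Between the two ends of a non-constant $\GG_m$-orbit the weight on $L$ changes by the degree of $L$ on the parametrized orbit, which is positive. Hence, if all $c_F$ vanish, then $T$ is trivial, that is, $\zeta$ is nilpotent.
\end{remark}

\subsection{Some known results}

\begin{theorem}[Ueda--Yoshinaga 2009, \cite{UY}]\label{T:UY}
A smooth hypersurface of $\PP^n$ has the same logarithmic bundle as a different smooth hypersurface if and only if it is of Sebastiani--Thom type.
\end{theorem}

\begin{theorem}[Bia{\l}ynicki-Birula 1973, \cite{BB}]\label{T:BB}
Let $\GG_m$ act on $X$. Each component $F$ of the fixed locus is smooth. The points whose limit for $t\to0$ lies in $F$ form a locally closed subset, which is a Zariski locally trivial bundle over $F$. Its fibre is, equivariantly, the part of positive weight of the normal space to $F$.
\end{theorem}

\begin{theorem}\label{T:char}
A smooth projective variety $Z$ of dimension $r\geq1$ is isomorphic to $\PP^r$ in each of these cases:
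\begin{itemize}
\item[$1)$] \emph{(Kobayashi--Ochiai 1973, \cite{KO})} $K_Z^{-1}=M^k$ with $M$ ample and $k\geq r+1$;
\item[$2)$] \emph{(Mori--Sumihiro 1978, \cite{MS})} a non-zero vector field vanishes on an irreducible ample divisor, which is then a hyperplane;
\item[$3)$] \emph{(Lazarsfeld 1984, \cite{La})} there is a surjective morphism $\PP^r\to Z$.
\end{itemize}
\end{theorem}

\section{One-parameter groups}\label{s:orbits}

Let $L$ be admissible and let $\Gamma\subset\Aut(X,L)$ be a copy of $\GG_a$ or $\GG_m$ which acts non-trivially on $X$. Its action on $X$ comes from a representation $t\mapsto M_t$ on $V$. In the additive case $M_t=e^{tA}$, and we define $m\geq1$ by $A^m\neq0=A^{m+1}$. In the multiplicative case $m$ is the difference between the extreme weights of $V$.

Let $U\subset X$ be the dense open set where $A^mx\neq0$, respectively where both extreme components of $x$ are non-zero. The action extends to a morphism
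\[
\psi:U\times\PP^1\longrightarrow X ,
\]
and $\OO_X(1)$ has degree $m$ on the curves $\psi(x,\cdot)$. If $\lambda$ is the degree of $L$ on them, then
\begin{equation}\label{eq:lambda}
\lambda\geq3m,\qquad\text{with equality only if }L=\OO_X(3).
\end{equation}

We call \emph{ends} the points of $\PP^1\setminus\Gamma$. The \emph{order} of $f\in H^0(L)$ at an end $b$ is the order of vanishing of $\psi^*f$ along $U\times\{b\}$. Over $U\times\Gamma$ the action identifies $\psi^*L$ with the pull-back of $L|_U$, and $\psi^*f$ with the family of translates of $f$. Over $U\times\PP^1$ these two line bundles differ by a divisor of degree $\lambda$ supported on the ends. This has the following consequences.
\begin{itemize}
\item[$\bullet$] In the additive case, with generator $\zeta$, we have $\psi^*f=\sum t^r\zeta^rf/r!$. If $\zeta^rf\neq0=\zeta^{r+1}f$, the order of $f$ at $\infty$ is $\lambda-r$. In particular $\zeta^{\lambda+1}f=0$.
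\item[$\bullet$] In the multiplicative case, the two orders of an eigenvector add up to $\lambda$. The orders of two eigenvectors at the same end differ, up to sign, by the difference of their weights.
\end{itemize}

\begin{lemma}\label{L:growth}
Assume that the order of $f$ at an end $b$ exceeds $2m$ in the additive case, or $m$ in the multiplicative case. Then $f$ is singular at $\psi(x,b)$ for all $x\in U$.
\end{lemma}

\begin{proof}
Let $r$ be the order, let $\tau$ be a local parameter at $b$, and let $\tilde f$ be a local equation of $\{f=0\}$ near $\psi(x,b)$. The differential at $x$ of $\tilde f\circ M_t$ is $O(|\tau|^r)$. In the Fubini--Study metric, the differential of the projective transformation $M_t^{-1}$ has norm at most $\|M_t\|\,\|M_t^{-1}\|$. This is $O(|\tau|^{-2m})$ in the additive case and $O(|\tau|^{-m})$ in the multiplicative one. Hence the differential of $\tilde f$ at $M_tx$ tends to zero as $t\to b$.
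\end{proof}

\begin{corollary}\label{C:tangent}
No non-zero vector field is tangent to a smooth admissible hypersurface $\{f=0\}$. Equivalently, $\zeta\mapsto\zeta f$ is injective on $H^0(\A_L)$.
\end{corollary}

\begin{proof}
The two statements are equivalent by \eqref{eq:res}. If they fail, the stabilizer of $f$ in $\Aut(X,L)$ has positive dimension, so it contains a group $\Gamma$ as above. Then $f$ has order $\lambda>2m$ at $\infty$, respectively order at least $\lambda/2>m$ at one end. This contradicts lemma \ref{L:growth}.
\end{proof}

\section{One hypersurface}

We first need a fact about $\A_L$, which is a twist of the dual of the first jet bundle of $L$. Jet bundles which are sums of copies of a line bundle are studied in \cite{DS}. The use of the Atiyah class below is in the spirit of \cite{Be}, and circle actions of the kind that appears in the proof are studied in \cite{LT}.

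\begin{proposition}\label{P:indec}
If $L$ is ample and $\A_L$ is decomposable, then $X\cong\PP^n$.
\end{proposition}

\begin{proof}
Write $\A_L=\A_1\oplus\A_2$, with ranks $1\leq r_1\leq r_2$ and $r_1+r_2=n+1$. Write accordingly $\one=\sigma_1+\sigma_2$. The zero loci $Z_1,Z_2$ of $\sigma_1,\sigma_2$ are disjoint.

We claim that $Z_i$ meets every subvariety $Z$ of dimension at least $r_i$. If not, let $\nu:\tilde Z\to Z$ be a resolution and let $Q=\nu^*\A_i/\OO\sigma_i$, a bundle of rank $r_i-1$. The projection onto $\A_i$ shows that on $\tilde Z$ the extension \eqref{eq:atiyah} is pulled back from $0\to\OO\to\nu^*\A_i\to Q\to0$ along a map $\nu^*T_X\to Q$. So $c_1(\nu^*L)\in H^1(\Omega^1_{\tilde Z})$ comes from $H^1(Q^\vee)$, and its $r_i$-th power comes from $H^{r_i}(\wedge^{r_i}Q^\vee)=0$. This contradicts the ampleness of $L$. In particular $Z_1$ and $Z_2$ are not empty, and therefore
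\[
\dim Z_1\geq n-r_1=r_2-1,\qquad\dim Z_2\geq r_1-1 .
\]

The vector field underlying $\sigma_1$ vanishes exactly on $Z_1\cup Z_2$. We have $\sigma_1=0$ on $Z_1$ and $\sigma_1=\one$ on $Z_2$. Apply remark \ref{r:weights} to $\sigma_1$: exactly two characters $\chi_F$ occur. Choose $\GG_m\subset T$ with the same fixed locus as $T$. By theorem \ref{T:BB} there are only one source and one sink. Any other fixed component would have incoming and outgoing orbits, which would give three different weights on $L$. So there are just two fixed components, $F_1\supset Z_1$ and $F_2\supset Z_2$.

Since $F_1$ misses $Z_2$, the claim gives $\dim F_1\leq r_2-1$. Hence $F_1=Z_1$ has codimension $r_1$. The linear part of our vector field is invertible on the normal spaces to $F_1$, so $\sigma_1$ vanishes transversally and the normal bundle of $F_1$ is $\A_1|_{F_1}$. The same holds for $F_2$ and $\A_2$.

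By theorem \ref{T:BB}, taking limits gives bundles of affine spaces $X\setminus F_2\to F_1$ and $X\setminus F_1\to F_2$. A fibre $\CC^{r_1}$ of the first one is affine and closed in $X\setminus F_2$. So its boundary has dimension $r_1-1$ and is the whole of $F_2$. The map $\CC^{r_1}\setminus\{0\}\to F_2$ is therefore dominant. It factors through a weighted projective space, which is a quotient of $\PP^{r_1-1}$. Lazarsfeld's theorem gives $F_2\cong\PP^{r_1-1}$, and likewise $F_1\cong\PP^{r_2-1}$.

As $r_2\geq2$, restriction gives $\Pic X=\Pic(X\setminus F_2)=\Pic F_1$. Let $M$ be the ample generator. By adjunction $\det\A_2|_{F_1}=K_{F_1}^{-1}$, so $\det\A_2=M^{r_2}$. If $r_1\geq2$, the same argument gives $\det\A_1=M^{r_1}$. If $r_1=1$, then $\A_1=\OO_X(F_2)$ is a positive power of $M$. In both cases $K_X^{-1}=M^k$ with $k\geq n+1$, and the theorem of Kobayashi and Ochiai applies.
\end{proof}

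\begin{proposition}\label{P:one}
Let $L$ be admissible and let $f\in H^0(L)$ be smooth. Assume that $dg=df\circ B$ for some $B\in\End(\A_L)$ and some $g\in H^0(L)\setminus\CC f$. Then $X\cong\PP^n$ and $f$ is of Sebastiani--Thom type.
\end{proposition}

\begin{proof}
For general $t$ the automorphism $1+tB$ identifies the kernels of $d(f+tg)$ and $df$. If $X\cong\PP^n$ we conclude by theorem \ref{T:UY}. So we assume $X\not\cong\PP^n$ and look for a contradiction.

\emph{Step 1: we can choose $g=\zeta f\neq0$ with $\zeta$ nilpotent and $\zeta^2f=0$.} By proposition \ref{P:indec}, $\End(\A_L)=\CC\oplus\mathfrak m$, where $\mathfrak m$ is the ideal of nilpotent endomorphisms. Put
\[
W_f=\{g'\in H^0(L)\mid dg'\in df\circ\mathfrak m\},\qquad
\mathfrak n=\{\zeta\in H^0(\A_L)\mid\zeta f\in W_f\}.
\]
By hypothesis $W_f\neq0$. If $dg'=df\circ B'$, then $g'=(B'\one)f$. So, by corollary \ref{C:tangent}, $\zeta\mapsto\zeta f$ is a bijection $\mathfrak n\to W_f$, and every $\zeta\in\mathfrak n$ equals $B'\one$ for some $B'\in\mathfrak m$ with $d(\zeta f)=df\circ B'$. The numbers $c_F$ of remark \ref{r:weights} are eigenvalues of $B'$, so $\zeta$ is nilpotent.

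Let $dg''=df\circ B''$ with $B''\in\mathfrak m$. For a local section $u$ of $\A_L$ we compute
\[
u(\zeta g'')=\zeta\big((B''u)f\big)-(B''[\zeta,u])f=\big(B'B''u+[\zeta,B''u]-B''[\zeta,u]\big)f .
\]
That is, $d(\zeta g'')=df\circ(B'B''+\mathcal L_\zeta B'')$, where $\mathcal L_\zeta$ is the Lie derivative. The group $\Aut(X,L)$ preserves $\mathfrak m$, so $\mathcal L_\zeta B''\in\mathfrak m$. Hence $\mathfrak nW_f\subset W_f$, and then $\mathfrak n$ is a Lie algebra by its definition. Engel's theorem gives a non-zero $g\in W_f$ killed by $\mathfrak n$. We write $g=\zeta f$ and $dg=df\circ B$, with $B\one=\zeta$.

\emph{Step 2: $f$ is singular.} For the additive group generated by $\zeta$, the order of $f$ at $\infty$ is $\lambda-1$. By lemma \ref{L:growth} and \eqref{eq:lambda}, $f$ is singular unless $m=1$ and $L=\OO_X(3)$.

In this last case we regard $f$ and $g$ as homogeneous functions of degree $3$ on the cone over $X$, with tangent spaces $\hat T_x\subset V$. Then $\zeta$ is the field $x\mapsto Ax$, $B$ is a family of endomorphisms $B_x$ of $\hat T_x$, and
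\[
A^2=0,\qquad B_xx=3Ax,\qquad f\circ e^{tA}=f+tg .
\]
Take $x$ general, put $p=Ax$, and let $C\subset X$ be the line through $[x]$ and $[p]$. Given $w\in\hat T_p$, choose $w_t\in\hat T_{x+tp}$ tending to $w$ as $t\to\infty$. Then $w_t-tAw_t\in\hat T_x$ and
\[
df_{x+tp}(w_t)=(df_x+t\,dg_x)(w_t-tAw_t).
\]
Dividing by $t$ and by $t^2$ respectively and passing to the limit, we find
\begin{equation}\label{eq:limit}
u:=Aw\in\hat T_x,\qquad df_p(w)=-dg_x(u)=-df_x(B_xu).
\end{equation}

The map $\beta_x=B_x-3A:\hat T_x\to V$ kills $x$, so $\beta\in V\otimes H^0(\Omega^1_X(1))$. Since $\Omega^1_{\PP^1}(1)$ has no sections, $\beta_x(p')=0$ whenever the line $\langle x,p'\rangle$ lies in $X$. Now $Au=0$, so $u=e^{tA}u$ is tangent to the cone at all points over $C$. Thus $\langle x,p+\varepsilon u\rangle$ is a first order deformation of $C$ in $X$ which fixes $[x]$. A line through a general point is free \cite[II.3.11]{Ko}, so $H^1(N_{C/X}(-1))=0$ and this deformation is tangent to an actual family of lines through $[x]$. Differentiating along the family gives $\beta_x(u)=0$. Therefore $B_xu=3Au=0$. By \eqref{eq:limit}, $df_p=0$, against the smoothness of $f$.
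\end{proof}

\section{Invariant linear systems}

The second situation that we shall meet is a linear system with a large group of symmetries.

\begin{proposition}\label{P:system}
Let $L$ be admissible and let $W\subset H^0(L)$ be the span of the equations of an arrangement, with $\dim W\geq2$. Let $G$ be the identity component of the stabilizer of $W$ in $\Aut(X,L)$, and let $\g$ be its Lie algebra. Assume that:
\begin{itemize}
\item[$1)$] $\dim\g=\dim W$;
\item[$2)$] $[\g,\g]$ is spanned by elements which have rank at most $4$ on $W$.
\end{itemize}
Then $X\cong\PP^n$ and every smooth member of $W$ is of Sebastiani--Thom type.
\end{proposition}

\begin{proof}
By corollary \ref{C:tangent}, $\g$ acts faithfully on $W$ and $\g F=W$ for each smooth $F\in W$. So the smooth members form one open orbit, and it is enough to prove the last assertion for one of them.

\emph{Step 1: $W$ has no base points.} Because of the normal crossings, at a base point $z$ the differential embeds $W$ in $\Omega^1_{X,z}\otimes L_z$. In other words, every non-zero member is smooth at $z$. As $\dim G\geq2$, there is a subgroup $\Gamma\subset G$ as in section \ref{s:orbits}. If the base locus is not empty, it contains a fixed point of $\Gamma$. Then $W$ is, up to a character, a subquotient of the $\Gamma$-module $V^\vee$.

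In the additive case this gives $\zeta^{m+1}W=0$, so all members have positive order at $\infty$, and an invariant member has order $\lambda>2m$. In the multiplicative case, an eigenvector in $W$ has order greater than $m$ at some end. The weights of $W$ differ by at most $m$, so all members have positive order at that end. In both cases lemma \ref{L:growth} produces a base point at which a non-zero member is singular, which is impossible.

\emph{Step 2: nilpotent elements.} Let $0\neq\zeta\in\g$ be nilpotent, and let $X_\infty$ be the closure of $\psi(U\times\{\infty\})$. The kernel of $\zeta^\lambda$ on $W$ consists of the members vanishing on $X_\infty$. By step 1 and ampleness, its codimension is at least $\dim X_\infty+1$. So $\zeta$ has at least $\dim X_\infty+1$ Jordan blocks of size $\lambda+1\geq4$ on $W$. In particular $\zeta^2\neq0$ on $W$.

If moreover $\zeta$ has rank at most $4$ on $W$, then $X_\infty$ is a point and $m=1$. Thus $X$ is a smooth cone, hence $X=\PP(V)$. Furthermore $L=\OO(d)$ with $d=\lambda\in\{3,4\}$, and $A$ has rank one. In suitable coordinates $\zeta=x_0\partial_1$.

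\emph{Step 3: $\g$ is abelian.} The associative algebra generated by $\g$ in $\End(W)$ is commutative and has a cyclic vector, so its dimension is $\dim W$ and it equals $\g$. By step 2 it is reduced. Hence $\g$ is the algebra of diagonal matrices in some basis $w_1,\dots,w_r$. Let $\zeta\in\g$ be the projection onto $w_1$. It generates a group $\GG_m$ which acts trivially on the hyperplane $w_1=0$ of $\PP(W^\vee)$. Since $X\to\PP(W^\vee)$ is finite, this group acts trivially on the support $Z$ of $\{w_1=0\}\subset X$. The fixed locus is smooth and $Z$ is connected, so $Z$ is irreducible and ample.

By the theorem of Mori and Sumihiro, $X\cong\PP^n$ and $Z$ is a hyperplane. In suitable coordinates $w_1=x_0^d$ and $\zeta=\alpha x_0\partial_0+c\one$ with $\alpha\neq0$. Some $w_k$ with $k\geq2$ is not divisible by $x_0$, so $c=0$. Thus $w_2,\dots,w_r$ do not involve $x_0$, and we are done.

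\emph{Step 4: $\g$ is solvable and not abelian.} The elements of rank at most $4$ form a non-empty closed $G$-stable subset of $\PP([\g,\g])$. Let $\CC\zeta$ be a fixed point of $G$ in it. As $\zeta$ is nilpotent, step 2 gives $X=\PP(V)$ and $\zeta=x_0\partial_1$. So $G$ preserves the hyperplane $x_0=0$, and $x_0^d\in\zeta^dW\subset W$.

A general $F\in W$ has smooth restriction $F_0$ to this hyperplane. Choose $\eta\in\g\subset\mathfrak{gl}(V)$ with $\eta F=x_0^d$. The restriction of $\eta$ to $\{x_0=0\}$ kills $F_0$. It is therefore zero, because the partial derivatives of $F_0$ are a regular sequence of degree at least $2$. So $\eta=x_0\partial_v$ for a vector $v$, and $\partial_vF=x_0^{d-1}$. Since $F_0$ is smooth, $x_0(v)\neq0$. Choosing the other coordinates to vanish at $v$, we get $F=cx_0^d+F'(x_1,\dots,x_n)$.

\emph{Step 5: $\g$ is not solvable.} Let $\g=\mathfrak s\oplus\mathfrak r$ be a Levi decomposition, so that $[\g,\g]=\mathfrak s\oplus[\g,\mathfrak r]$. The ideal $[\g,\mathfrak r]$ kills the semisimplification of $W$, which is isomorphic to $W$ as an $\mathfrak s$-module. Ranks do not increase on passing to the semisimplification. By $2)$, then, $\mathfrak s$ contains a non-zero element of rank at most $4$. Among such elements there is an eigenvector $\zeta$ of a Borel subalgebra of $\mathfrak s$, and it is nilpotent.

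By step 2 and the Jacobson--Morozov theorem, $X=\PP(V)$ and $\g$ contains a copy of $\mathfrak{sl}_2$ which acts in the standard way on $x_0,x_1$ and trivially on $x_2,\dots,x_n$. The rank of $\zeta$ is the sum of the highest weights of $W$, and one of these is $d$. Hence
\[
W=\CC[x_0,x_1]_d\oplus W_1\oplus W_0,\qquad W_0\subset\CC[x_2,\dots,x_n]_d ,
\]
where either $W_1=0$, or $d=3$ and $W_1=\langle x_0q,x_1q\rangle$ for a quadratic form $q(x_2,\dots,x_n)\neq0$. In the first case we are done.

To exclude the second case, note that no member of $W$ has terms of degree $2$ in $x_0,x_1$. Let $\eta\in\g$. From $\eta(x_0^3),\eta(x_1^3)\in W$ we get $\eta x_0,\eta x_1\in\langle x_0,x_1\rangle$. So
\[
\eta=\eta'+x_0\partial_u+x_1\partial_v+\eta'',
\]
where $\eta'$ involves only $x_0,x_1$, $\eta''$ only $x_2,\dots,x_n$, and $u,v\in\{x_0=x_1=0\}$. From $\eta(x_0q)\in W$ we get $\partial_uq=\partial_vq=0$ and $\eta''q\in\CC q$. For $w\in W_0$ we get $\partial_uw\in\CC q$, hence $\partial_u^2w=0$ and $w(u)=0$. So all members of $W$ vanish at $u$, and $u=0$ by step 1. Likewise $v=0$. Therefore $\g$ preserves $W_0$, and it acts on the $6$-dimensional space $W/W_0$ through a space of dimension at most $4+1$. This contradicts $\g F=W$.
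\end{proof}

\section{Torelli type theorems for any number of hypersurfaces}

\subsection{A criterion}

For two arrangements $\D$ and $\D'$ we consider the condition
\begin{itemize}
\item[$(\ast)$] for each $D\in\D$ and each subarrangement $\D''\subset\D'$, all sections of $\A_{\D''}|_D$ extend to $X$.
\end{itemize}
The removal of components in the next proof follows the reduction technique of \cite{V} and \cite{An2}.

\begin{theorem}\label{T:criterion}
Let $\D\neq\D'$ be arrangements of admissible hypersurfaces which satisfy $(\ast)$ and have isomorphic logarithmic bundles. Then $X\cong\PP^n$, and each hypersurface which belongs to only one of them is of Sebastiani--Thom type.
\end{theorem}

\begin{proof}
It suffices to prove that $X\cong\PP^n$ and that the members of $\D'\setminus\D$ are of Sebastiani--Thom type. Indeed on $\PP^n$ the bundles $\A_{\D''}$ are sums of line bundles, so $(\ast)$ always holds and we can exchange $\D$ and $\D'$.

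Let $f_i\in H^0(L_i)$ and $g_j\in H^0(L'_j)$ be the equations of the components $D_i$ and $D'_j$, and let $\varphi:\T_\D\to\T_{\D'}$ be an isomorphism.

\emph{Step 1: $\varphi$ extends to $\Psi:\A_\D\to\A_{\D'}$.} Outside $\D$, the bundle $\A_\D$ is the direct sum of $\T_\D$ and the $\OO\one_i$. Using $(\ast)$, define $\Psi(\one_i)$ to be a global section of $\A_{\D'}$ extending $\varphi(\epsilon_i)$. In the notation of \eqref{eq:frame},
\[
\Psi(\partial_i)=\big(\Psi(\one_i)-\varphi(\one_i-z_i\partial_i)\big)/z_i
\]
is regular for $i\leq r$. So $\Psi$ is regular on $X$. By \eqref{eq:res} it induces a map $k=(k_{ji}):\bigoplus L_i\to\bigoplus L'_j$, with $\ker k\cong\ker\Psi$. If $\Psi_j$ is the component of $\Psi$ in $\A_{L'_j}$, then
\begin{equation}\label{eq:k}
dg_j\circ\Psi_j=\sum_ik_{ji}\,df_i,\qquad\text{and so}\qquad\Psi_j(\one_i)\,g_j=k_{ji}f_i .
\end{equation}
Let $\xi_i$ be the vector field underlying $\Psi(\one_i)$.

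\emph{Step 2: we may assume that there is no common component.} If $D_i=D'_j$, then $\xi_i$ is tangent to $D'_j$ by \eqref{eq:k}, so $\xi_i=0$ by corollary \ref{C:tangent}. Then $\varphi(\epsilon_i)$ is a non-zero constant multiple of $\epsilon'_j$. So the transpose of $\varphi$ identifies the kernels of the two residues along $D_i$, which are the logarithmic bundles of $\D\setminus\{D_i\}$ and $\D'\setminus\{D_i\}$. We remove all common components in this way and apply step 1 to what remains. By comparison of first Chern classes, neither arrangement becomes empty.

Now $\T_{\D'}\to T_X$ is an isomorphism at a general point of $D_i$, so $\xi_i\neq0$. By \eqref{eq:k} and corollary \ref{C:tangent}, all the $k_{ji}$ are non-zero.

\emph{Step 3: all the $L_i$ and $L'_j$ are isomorphic, and $k$ is invertible.} We take intersection numbers on a general linear section of $X$ of dimension $2$. Comparing Chern characters in \eqref{eq:res}, we find that $\sum L_i$ and $\sum L'_j$ are numerically equivalent and that $\sum L_i^2=\sum (L'_j)^2$. Let $L$ be one of the $L_i$ with $L^2$ maximal. Every $L'_j-L_i$ is effective or zero, and $L\cdot L_i\geq L_i^2$ by the Hodge index theorem. So
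\[
\sum_j(L'_j)^2\geq\sum_jL'_j\cdot L=\sum_iL_i\cdot L\geq\sum_iL_i^2 ,
\]
and equality holds term by term. By ampleness we get $L'_j\cong L$ for all $j$. Then $L-L_i$ is effective or zero, and in the same way $L_i\cong L$ for all $i$.

Thus $k$ is a square matrix of constants. If it were singular, there would be a non-zero map $L\to\A_\D$, hence a non-zero map $L\to T_X$. The image of $f_1$ would be a non-zero vector field vanishing on $D_1$, against corollary \ref{C:tangent}.

\emph{Step 4: conclusion.} Let $B_j\in\End(\A_L)$ be the composition of the diagonal $\A_L\to\A_\D$ with $\Psi_j$. By \eqref{eq:k},
\[
dg_j\circ B_j=d\Big(\sum_ik_{ji}f_i\Big),\qquad(B_j\one)\,g_j=\sum_ik_{ji}f_i .
\]
The vector field underlying $B_j\one$ is $\xi=\sum\xi_i$, for all $j$. If $\xi\neq0$, then $\sum_ik_{ji}f_i\notin\CC g_j$ by corollary \ref{C:tangent}, and proposition \ref{P:one} applies to each $g_j$.

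Suppose $\xi=0$, so that $B_j\one=c_j\one$. The map $B_j-B_1$ takes values in $\OO\one$, and it would split \eqref{eq:atiyah} if $c_j\neq c_1$. Hence $\sum_ik_{ji}f_i=c_1g_j$ for all $j$. As $k$ is invertible, $c_1\neq0$, and the $f_i$ and the $g_j$ span the same space $W$. Since $D_1\neq D'_1$, we have $\dim W\geq2$.

Put $\eta_i=\Psi_1(\one_i)$. It differs from $\Psi_j(\one_i)$ by a constant $a_{ji}$, so
\[
\eta_ig_j=a_{ji}g_j+k_{ji}f_i,\qquad a_{1i}=0 .
\]
Thus the $\eta_i$ lie in the Lie algebra $\g$ of the stabilizer of $W$, and the $\eta_ig_1$ span $W$. By corollary \ref{C:tangent} the $\eta_i$ span $\g$, and $\dim\g=\dim W$. Finally
\[
[\eta_i,\eta_h]\,g_j=k_{jh}(\eta_i-a_{ji})f_h-k_{ji}(\eta_h-a_{jh})f_i\in\langle f_i,\,f_h,\,\eta_if_h,\,\eta_hf_i\rangle
\]
for all $j$. So these commutators have rank at most $4$ on $W$, and proposition \ref{P:system} applies.
\end{proof}

\subsection{All arrangements}

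We can now prove the main result. We say that $X$ is cut out in degree $e$ if $\mathcal I_X(e)$ is globally generated.

\begin{theorem}\label{T:main}
Let $X$ be cut out in degree $e\geq2$. Let $\D$ and $\D'$ be arrangements on $X$, with any numbers of components, such that $\Omega^1_X(\log\D)\cong\Omega^1_X(\log\D')$. Assume one of the following:
\begin{itemize}
\item[$a)$] each component of $\D$ and $\D'$ is a hypersurface of some degree greater than $e$;
\item[$b)$] $e\geq3$, and $\OO_X(Y)(-e)$ is ample for each component $Y$ of $\D$ and $\D'$.
\end{itemize}
If $X\not\cong\PP^n$, then $\D=\D'$. If $X\cong\PP^n$, each hypersurface which belongs to only one of $\D,\D'$ is of Sebastiani--Thom type.
\end{theorem}

\begin{proof}
All components are admissible. To verify $(\ast)$ we show that $H^1(\A_{\D''}\otimes L^{-1})=0$ for $L=L_i$. The normal bundle $\mathcal N$ embeds in a sum of copies of $\OO_X(e)$, so $H^0(\mathcal N\otimes L^{-1})=0$. Moreover $H^1(L^{-1})=H^1(L^{-1}(1))=0$.

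In case $a)$, $\A_{\D''}$ is the sum of $\A$ and a trivial bundle, and we conclude by \eqref{eq:normal}.

In case $b)$ it suffices to show that $H^1(T_X\otimes L^{-1})=0$. This space embeds in $H^1(T_{\PP^N}|_X\otimes L^{-1})$, which by the Euler sequence is the kernel of $H^2(L^{-1})\to V\otimes H^2(L^{-1}(1))$. For $n\geq3$ we have $H^2(L^{-1})=0$. For $n=2$ the transposed map is the multiplication
\[
V^\vee\otimes H^0(K_X\otimes L(-1))\longrightarrow H^0(K_X\otimes L).
\]
It is onto, because $K_X\otimes L(-1)$ is $0$-regular in the sense of Castelnuovo--Mumford, by Kodaira vanishing.
\end{proof}

\begin{corollary}
If $X\not\cong\PP^n$ is cut out by quadrics, then \eqref{eq:torelli} is injective on the set of all arrangements of hypersurfaces of degrees at least $3$.
\end{corollary}

This applies for instance to quadrics, to Segre varieties and to the Grassmannians which are not projective spaces. The next example, modelled on the pairs of quadrics of \cite[chapter 7]{An1}, shows that degree $e$ cannot be allowed in theorem \ref{T:main}.

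\begin{example}\label{E:sharp}
Let $n,e\geq2$, let $b_0,\dots,b_{n+1}$ be distinct non-zero numbers, and put
\[
P=\sum x_k^e,\qquad f=\sum b_kx_k^e,\qquad g=\sum b_k^{-1}x_k^e .
\]
The Fermat hypersurface $X=\{P=0\}\subset\PP^{n+1}$ is not a projective space. The forms $f$ and $g$ cut smooth hypersurfaces on it. These are different, because the $b_k$ cannot all satisfy one quadratic equation. The duals of their logarithmic bundles are the kernels of $(dP,df)$ and $(dP,dg)$ in $V\otimes\OO_X(1)$. The matrix $B=\mathrm{diag}(b_k)$ satisfies $dP\circ B=df$ and $dg\circ B=dP$, so it maps the first kernel isomorphically onto the second.
\end{example}

\subsection{General arrangements}

For general arrangements the equations of $X$ play no role.

\begin{lemma}\label{L:generic}
If $Y$ is a general hypersurface of degree $d\geq3$, every section of $\A|_Y$ extends to $X$.
\end{lemma}

\begin{proof}
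This is clear for $X=\PP^N$, so let $c=N-n\geq1$. Choose general linear forms $y_0,\dots,y_{n+1}$, and let $P(y)=0$ be the irreducible relation that they satisfy on $X$. Since $V^\vee$ generates $\A^\vee(1)$, the map $dy:\A\to\OO_X(1)^{n+2}$ is injective on fibres outside a set of codimension at least $2$. At a general point its image is the kernel of $dP$.

Let $Y$ be smooth and $s\in H^0(\A|_Y)$. As $H^1(\OO_X(1-d))=0$, the sections $s(y_k)$ extend to linear forms $v_k$. The section $Q_v=\sum v_k\,\partial P/\partial y_k$ of $\OO_X(\deg P)$ vanishes on $Y$. If $Q_v=0$, then $v$ comes from a section of $\A$ outside codimension $2$, hence on all of $X$, and this section extends $s$.

So, if $s$ does not extend, $Y$ is a component of the divisor of some non-zero $Q_v$. Since $Q_y=0$, such hypersurfaces form a set of dimension at most $(n+2)(N+1)-2$. On the other hand
\[
h^0(\OO_X(d))\geq h^0(\OO_X(3))\geq\binom{n+3}{3}+c\binom{n+2}{2}\geq(n+2)(N+1).
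\]
The middle inequality is the usual bound obtained by cutting $X$ with $n$ general hyperplanes, down to a set of points which spans $\PP^c$. The last one amounts to $(n+1)(n-3)+3c(n-1)\geq0$, which holds for $n\geq2$ and $c\geq1$.
\end{proof}

\begin{theorem}\label{T:generic}
For each $d\geq3$ there is a dense open set $U_d\subset|\OO_X(d)|$ with the following property. Let $\D$ and $\D'$ be arrangements of hypersurfaces of degrees at least $3$, and assume that each component of $\D$ lies in some $U_d$. If $\Omega^1_X(\log\D)\cong\Omega^1_X(\log\D')$, then $\D=\D'$.
\end{theorem}

\begin{proof}
Choose $U_d$ as in lemma \ref{L:generic}. If $X\cong\PP^n$, shrink it so that it contains no hypersurface of Sebastiani--Thom type; this is possible by theorem \ref{T:UY} and \cite[corollary 4.9]{An1}. Since $\A_{\D''}$ is the sum of $\A$ and a trivial bundle, $(\ast)$ holds, and theorem \ref{T:criterion} applies.
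\end{proof}

\section{Unstable hypersurfaces}

In this section all hypersurfaces have the same degree $d\geq2$. The next notion goes back to \cite{V} and \cite{An1}.

\begin{definition}
A hypersurface $Y=\{g=0\}$ of degree $d$, possibly singular or non-reduced, is \emph{unstable} for $\D$ if $H^0(Y,\T_\D|_Y)\neq0$.
\end{definition}

Each $D_i$ is unstable, because of the section $\epsilon_i$. If $Y\neq D_i$ is unstable for $\D$, then it is unstable for $\D\setminus\{D_i\}$, since $Y$ and $D_i$ have no common component. We have $H^0(\OO_Y)=\CC$ and $H^0(\OO_Y(1))=V^\vee$. By \eqref{eq:res}, a section of $\T_\D|_Y$ is given by $s\in H^0(\A|_Y)$ and constants $a_i$ with
\begin{equation}\label{eq:unst}
sf_i=a_if_i\quad\text{on }Y ,
\end{equation}
up to the trivial solution in which $s$ is the Euler field. If a non-zero section has $s$ equal to a multiple of the Euler field, then $Y\in\D$.

\begin{remark}\label{r:transv}
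Let $Z\subset X$ be a prime divisor, and let a line in $T_X$ be given at its generic point. A general hypersurface $Y$ of degree $d$ is transverse to $Z$ and to this line at a general point of each component of $Y\cap Z$. Indeed, this is a non-empty open condition on the irreducible variety of pairs $(p,Y)$ with $p\in Y\cap Z$.
\end{remark}

\subsection{Three hypersurfaces in the projective space}

On $\PP^n$, we call \emph{solution} for $f_1,\dots,f_r$ a pair $(g,\xi)$, where $g\neq0$ is a form of degree $d$ and $\xi$ is a linear vector field, not a multiple of the Euler field, such that
\begin{equation}\label{eq:sol}
\xi f_i=a_if_i+h_ig\qquad(i=1,\dots,r)
\end{equation}
for some constants $a_i,h_i$. We count solutions up to scaling $g$ and $\xi$ and adding multiples of the Euler field.

\begin{lemma}\label{L:three}
Let $f_1,f_2,f_3$ be general forms of degree $d$ on $\PP^n$. Then:
\begin{itemize}
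\item[$1)$] every pencil in $W=\langle f_1,f_2,f_3\rangle$ has a smooth member;
\item[$2)$] in a solution for $f_1,f_2,f_3$, the vector field induced by $\xi$ on $\PP^n$ is non-zero at some point of $\{g=0\}$;
\item[$3)$] a general $g$ is not part of a solution for $f_1,f_2$;
\item[$4)$] there are finitely many solutions for $f_1,f_2,f_3$.
\end{itemize}
\end{lemma}

\begin{proof}
The discriminant cuts on $\PP(W)$ an irreducible curve $\Theta$ of degree at least $3$, which gives $1)$. We regard $h=(h_i)$ as a linear form on $W$. If $2)$ fails, we may assume $g=x_0^d$ and $\xi=x_0\partial_v$. Then all $a_i$ vanish, so the members of $\ker h$ are cones, against $1)$.

\emph{The case $d\geq3$.} A member $F$ of the general pencil $\langle f_1,f_2\rangle$ is smooth or has one node. Its partial derivatives have no linear syzygy $\sum v_k\partial_kF=0$. Indeed, in general coordinates $\partial_1F,\dots,\partial_nF$ cut out $(d-1)^n$ distinct points, and $v_0$ vanishes at all of them except possibly the node. By B\'ezout's theorem a hyperplane contains at most $(d-1)^{n-1}$ of these points. So $v_0=0$, and then all $v_k$ vanish.

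In a solution for $f_1,f_2$ we have $h_1h_2\neq0$ by corollary \ref{C:tangent}, and $F=h_2f_1-h_1f_2$ satisfies $\xi F=a_1h_2f_1-a_2h_1f_2$. As $\xi\mapsto\xi F$ is injective, the point $[F]$ of the pencil determines the solution. So the solutions for $f_1,f_2$ form a family of dimension at most one, which gives $3)$. By $2)$ and remark \ref{r:transv}, a fixed solution does not satisfy the equation for a general $f_3$. Applying this to one member of each component of the family we get $4)$.

\emph{The case $d=2$.} Here $\Theta$ is smooth of degree $n+1$, and the non-zero members of $W$ have corank at most one. A field $\xi$ which kills a pencil $\langle F,F'\rangle\subset W$ is zero. Indeed, take $F$ smooth. Then $\xi$ is skew-adjoint for $F$ and commutes with the self-adjoint operator $F^{-1}F'$. The eigenspaces of this operator are lines, so $\xi$ is a polynomial in it and is also self-adjoint.

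For $3)$, write $f_1=\sum x_k^2$ and $f_2=\sum b_kx_k^2$, and let $g_k$ be the coefficient of $x_k^2$ in $g$. The coefficients of $x_k^2$ in \eqref{eq:sol} give
\[
(a_2-a_1)/g_k=h_1-h_2/b_k\qquad(k=0,\dots,n).
\]
For general $g$ this forces $a_1=a_2$ and $h_1=h_2=0$, so $\xi$ is a multiple of the Euler field.

For $4)$, note that by $3)$ at most one $h_i$ vanishes, since otherwise every $g$ would be part of a solution for two of the forms. So $\Lambda=\PP(\ker h)$ is a line in $\PP(W)$, different from the coordinate lines. On $\ker h$ the field $\xi$ acts as $\alpha=\mathrm{diag}(a_1,a_2,a_3)$. The determinant $\Delta$ is a semi-invariant, so $d\Delta_F(\alpha F)=2\,\mathrm{tr}(\xi)\Delta(F)$ for $F\in\ker h$. Thus $\alpha$ defines a section $\sigma$ of $\T_\Theta|_\Lambda$. By the observation on pencils, $\sigma\neq0$ and the pair $(\Lambda,[\sigma])$ determines the solution.

For any line $\Lambda$, the bundle $\T_\Theta|_\Lambda\subset\OO_\Lambda(1)^3$ has rank $2$ and degree $2-n\leq0$, so it has at most two independent sections. Hence all pairs $(\Lambda,[\sigma])$ form a variety of dimension at most $3$, which depends only on $W$. As $\alpha$ is diagonal, the pair attached to a solution has $\sigma$ tangent to each coordinate line at its point of intersection with $\Lambda$. A fixed pair does not have this property with respect to a general line. The coordinate lines are general, so each of them lowers the dimension, and finitely many pairs remain.
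\end{proof}

\subsection{Four or more hypersurfaces}

\begin{theorem}\label{T:unstable}
Let $\D$ be a general arrangement of $\ell\geq4$ hypersurfaces of degree $d\geq2$ on $X$. Then
\[
\D=\{Y\in|\OO_X(d)|\ :\ Y\text{ is unstable for }\D\}.
\]
\end{theorem}

\begin{proof}
An unstable $Y\notin\D$ is unstable for all subarrangements. So it suffices to take $\ell=4$ and to show that no $Y$ is unstable for $\D$ and for the four arrangements $\D\setminus\{D_i\}$ at the same time. By semicontinuity this is an open condition on $\D$, and we only need one example.

Let $\pi=(x_0,\dots,x_n):X\to\PP^n$ be a finite linear projection, with ramification divisor $R$. Choose $f_1,f_2,f_3\in S=\CC[x_0,\dots,x_n]$ as in lemma \ref{L:three}, so that none of them is part of a solution for the other two. After a general projective transformation they define an arrangement on $X$. We may also assume that neither they nor the finitely many forms $g$ occurring in solutions vanish on a component of $R$. Then choose $f_4\in H^0(\OO_X(d))$ general.

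\emph{Step 1: descent to $\PP^n$.} Let $s$ satisfy \eqref{eq:unst} for $i=1,2,3$, and assume that it is not a multiple of the Euler field. Extend the $s(x_k)$ to linear forms $v_k\in V^\vee$. Then
\[
\sum v_k\partial_kf_i=a_if_i+h_ig\qquad(i=1,2,3)
\]
on $X$, for some constants $h_i$. The trace gives a decomposition of graded $S$-modules $\bigoplus_jH^0(\OO_X(j))=S\oplus S'$. We denote by a prime the component in $S'$, so that $\sum v'_k\partial_kf_i=h_ig'$. For a smooth $F\in\ker h$ we get $\sum v'_k\partial_kF=0$.

The Koszul complex of the $\partial_kF$ is exact on $X$. By Kodaira vanishing, every syzygy with coefficients in $V^\vee$ is a combination of the trivial ones with coefficients in $H^0(\OO_X(2-d))\subset S$. So $v'=0$, and $\xi=\sum v_k\partial_k$ is a linear vector field on $\PP^n$. There are two cases.
\begin{itemize}
\item[(A)] $\xi$ is not a multiple of the Euler field. Then $h\neq0$ by lemma \ref{L:three}, so $g\in S$ and $(g,\xi)$ is one of the finitely many solutions. It determines $s$, since $Y$ has no component in $R$.
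\item[(B)] After subtracting a multiple of the Euler field, $s\neq0$ and $d\pi(s)=0$, where $d\pi:\A\to\OO_X(1)^{n+1}$. Then $Y$ contains a component $Z$ of $R$.
\end{itemize}

\emph{Step 2: $s$ does not satisfy $sf_4=a_4f_4$.} In case (A) this follows from part $2)$ of lemma \ref{L:three} and remark \ref{r:transv}. In case (B), recall that $d\pi$ has corank one at a general point of each component of $R$. By remark \ref{r:transv}, $(d\pi,df_4)$ is injective on fibres at a general point of each component of $R\cap D_4$, and hence outside a subset of codimension at least $2$ of $X$.

If $a_4=0$ this gives $s=0$, because $Y$ has no embedded components. If $a_4\neq0$, then $s$ is not identically zero on $Z$, but it vanishes on $Z\cap D_4$, which is generically reduced of degree $d\deg Z$. This is impossible, since by \eqref{eq:normal} the coordinates of $s$ are linear forms.

So only $D_1,\dots,D_4$ are unstable for $\D$.

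\emph{Step 3: $D_i$ is not unstable for $\D\setminus\{D_i\}$.} For $Y=D_4$ neither (A) nor (B) can occur. If, say, $D_1$ were unstable for $\D\setminus\{D_1\}$, it would be unstable for $\{D_2,D_3\}$. We repeat step 1 with $g=f_1$. Now $g'=0$, so we can take $F=f_2$. Case (B) is excluded, so $f_1$ is part of a solution for $f_2,f_3$, against our choice.
\end{proof}

Isomorphic bundles have the same unstable hypersurfaces and the same first Chern class. Together with theorem \ref{T:generic}, this extends \cite[corollaries 5.5 and 6.6]{An1} as follows.

\begin{corollary}
On every $X$, the map \eqref{eq:torelli} is generically injective on arrangements of $\ell$ hypersurfaces of degree $d$, if $d\geq3$ and $\ell\geq1$, or if $d=2$ and $\ell\geq4$.
\end{corollary}

\begin{remark}
Generic injectivity fails for one or two quadrics in $\PP^n$ \cite{An1}, so theorem \ref{T:generic} does not extend to degree $2$. We have not treated $\ell\leq3$ quadrics on an arbitrary variety. Nor have we classified the special arrangements with degrees between $3$ and $e$ which, as in example \ref{E:sharp}, are not determined by their logarithmic bundle.
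\end{remark}

\end{document}
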